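\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand\norm[1]{\lVert#1\rVert}

\begin{document}
\title{Uniqueness of Oscillations in Negative Feedback Loops of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodic orbits of cyclic negative feedback systems with odd power-law responses are counted exactly, for every length, all decay rates, gains and delays, and all exponents whose product is not $1$. Among orbits with finitely many zeros per period, there is precisely one for each admissible order of oscillation. The proof rests on an ordering of antiperiodic functions that every stage of the loop preserves. For a larger class of responses, which includes $\tanh$ and $\arctan$, we show that the order and the amplitudes determine both the orbit and the gains. In particular, with one such nonlinearity every periodic orbit lies on a curve issuing from a Hopf point.
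\end{abstract}

\section{Introduction}
A signal that passes through a chain of lags and returns with the opposite sign tends to oscillate. This mechanism drives the Goodwin model \cite{Goodwin}, the repressilator \cite{EL}, rings of neurons, electronic ring oscillators and the self-oscillations of control loops. Many such models have the form
\begin{equation}\label{sys}
\begin{split}
\dot x_1(t)&=-b_1x_1(t)-\mu_1f_1(x_n(t-\tau_1)),\\
\dot x_i(t)&=-b_ix_i(t)+\mu_if_i(x_{i-1}(t-\tau_i)),\quad 2\le i\le n,
\end{split}
\end{equation}
with decay rates $b_i>0$, gains $\mu_i>0$, delays $\tau_i\ge0$ and increasing responses $f_i$. We write $\tau=\tau_1+\dots+\tau_n$.

Hastings, Tyson and Webster \cite{HTW} proved the existence of periodic orbits for loops of arbitrary length. Mallet-Paret and Smith \cite{MPSm}, and Mallet-Paret and Sell \cite{MPSe} in the presence of delays, established a Poincar\'e--Bendixson theorem by means of an integer-valued Lyapunov function. These results leave open how many periodic orbits there are.

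Uniqueness is known mainly in two settings. The first is that of step responses, where the return map can be computed; see Hastings \cite{Hastings}, Glass and Pasternack \cite{GP}, Farcot and Gouz\'e \cite{FG} and Golubyatnikov and Minushkina \cite{GM}. The second is the scalar delay equation, $n=1$; see Nussbaum \cite{Nu}, Cao \cite{Cao}, Krisztin and Walther \cite{KW} and Jaquette \cite{Ja}, and L\'opez-Nieto \cite{LN} for global branches. Rings of identical units can be reduced to the scalar case \cite{YCW,GK}.

For other loops one commonly relies on harmonic balance, which replaces the waveform by a sinusoid. It predicts one oscillation of each amplitude and order, and hence a unique oscillation of each order for power-law feedback. It is applied to such feedback in \cite{BF}, for instance. Its rigorous versions \cite{MB} require the higher harmonics to be small. We know of no exact count that covers continuous nonlinear responses in loops of arbitrary length with arbitrary rates and delays.

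We give such a count for the power laws $f_i(s)=|s|^{\alpha_i}\operatorname{sgn}s$, where $\alpha_i>0$ and $\alpha_1\cdots\alpha_n\ne1$. Linear stages are allowed. Without delays there are exactly $\lfloor (n+1)/4\rfloor$ periodic orbits avoiding the origin. With delays there is exactly one orbit of each odd order (Theorem \ref{power}).

The count follows from a more general result, which assumes only the following of each response $f=f_i$:
\begin{itemize}
\item[(H)] $f$ is odd and continuous, it is $C^1$ with $f'>0$ on $(0,\infty)$, and its elasticity $sf'(s)/f(s)$ is nonincreasing on $(0,\infty)$.
\end{itemize}
Monotone elasticity is the hypothesis used for the scalar equation in \cite{Cao,KW}. Besides the powers, (H) admits $\tanh s$, $\arctan s$ and $|s|^h\operatorname{sgn}s/(1+|s|^h)$ for all $h>0$. We prove that for any prescribed amplitudes and admissible order there is exactly one choice of gains and exactly one periodic orbit (Theorem \ref{main}). For a loop with a single sigmoid, the periodic orbits therefore form curves parametrized by amplitude, one for each Hopf point (Corollary \ref{branch}).

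For sigmoids at a \emph{fixed} gain, this reduces uniqueness to the monotonicity of a function of one variable, which we do not prove. We also do not treat stability, or responses that are not odd about the equilibrium, such as the repression function of the Goodwin model.

Our method is to cut the loop open and regard it as a map on waveforms. We order two waveforms by the sign of their Wronskian. This is a form of the monotone likelihood ratio order of total positivity \cite{Karlin}, and it is tied to a cone of rank two in the sense of \cite{FO}. The linear stages preserve the order, and (H) makes the nonlinear ones preserve it between waveforms of equal amplitude. The sliding method \cite{BN} then shows that one waveform is reproduced at each frequency, with a phase lag that increases strictly with the frequency. Counting sign changes has also given uniqueness for time-reversible problems with power nonlinearities \cite{BT,Ko}. System \eqref{sys} is dissipative and has no such symmetry.

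Section 2 constructs the order and uses it to study the phase lag of the open loop. In Section 3 we close the loop and prove the uniqueness theorems.

\section{Ordered Waves in the Open Loop}
Throughout this section time is scaled so that the period is $2\pi$. A function $u$ is \emph{antiperiodic} if $u(t+\pi)=-u(t)$. It is \emph{unimodal} on an interval if it is first nondecreasing and then nonincreasing there. We write $\norm{u}_1=\int_0^\pi|u|$.

A \emph{wave} is a continuous antiperiodic function $u$, together with a marked zero $a(u)$, such that $u$ is positive, unimodal and $C^1$ on
\[
J(u)=(a(u),a(u)+\pi).
\]
It is a \emph{unit} wave if $\max u=1$, and \emph{log-concave} if $\log u$ is concave on $J(u)$. The translate $u^s=u(\cdot-s)$ carries the mark $a(u)+s$.

For $\beta\ge0$, the only antiperiodic solution of $\dot x+\beta x=u$ is
\[
K_\beta u(t)=c\int_0^\pi e^{-\beta r}u(t-r)\,dr,\qquad c=(1+e^{-\beta\pi})^{-1}.
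\]
For any $a\in\R$ and $t\in[a,a+\pi]$, antiperiodicity turns this into
\begin{equation}\label{kernel}
K_\beta u(t)=\int_a^{a+\pi}k(t,s)u(s)\,ds,\qquad
k(t,s)=\begin{cases} c\,e^{-\beta(t-s)},& s<t,\\ -c\,e^{-\beta(t+\pi-s)},& s>t.\end{cases}
\end{equation}

\begin{lemma}\label{stage}
Let $u\not\equiv0$ be continuous and antiperiodic, and suppose it is nonnegative and unimodal on $J=(a,a+\pi)$. Then $x=K_\beta u$ has exactly one zero in $J$. Marked by this zero, $x$ is a wave of class $C^1(\R)$ with simple zeros. Moreover,
\begin{equation}\label{norms}
\norm{x}_\infty\le\norm{u}_1,\qquad
\norm{x}_1\ge\frac{\sqrt2}{\pi\sqrt{1+\beta^2}}\,\norm{u}_1 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{kernel}, $x(a)<0<x(a+\pi)$. On $J$ we have $(e^{\beta t}x)'=e^{\beta t}u\ge0$, and the set where $u>0$ is an interval. Hence $x$ has exactly one zero $a'$ in $J$, and $\dot x(a')=u(a')>0$. By antiperiodicity, $x>0$ on $(a',a'+\pi)$.

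Let $t_*$ be a maximum point of $u$. Then $u$ is nondecreasing on $[t_*-\pi,t_*]$. So is $e^{\beta t}\dot x$, because $d(e^{\beta t}\dot x)=e^{\beta t}du$. Since $\dot x$ is antiperiodic, it is nonnegative on an interval of length $\pi$. Thus $x$ is unimodal between its zeros.

The first inequality in \eqref{norms} holds because $|k|\le1$. For the second, take $t_*\in J$. The nonempty level sets $\{t\in J:u(t)>\lambda\}$, $\lambda>0$, are intervals containing $t_*$. Their midpoints therefore lie within $\pi/4$ of one point $t_c$. The integral of $\cos(t-t_c)$ over such an interval, of length $\ell\le\pi$, is at least $\sqrt2\sin(\ell/2)\ge\sqrt2\,\ell/\pi$. Integration in $\lambda$ gives $|\int_Jue^{-it}dt|\ge\sqrt2\,\norm{u}_1/\pi$. Finally, $(\beta+i)\int_Jxe^{-it}dt=\int_Jue^{-it}dt$.
\end{proof}

Let $\G$ be the set of functions $g(s)=f(As)/f(A)$ on $[-1,1]$, where $f$ satisfies (H) and $A>0$. We give $\G$ the uniform topology. For $\beta\ge0$ and $g\in\G$, define a map on unit waves by
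\[
S_{\beta,g}u=\frac{K_\beta(g\circ u)}{\norm{K_\beta(g\circ u)}_\infty}.
\]
Here $g\circ u$ keeps the mark of $u$, and the image is marked as in Lemma \ref{stage}. For vectors $\beta\in[0,\infty)^n$ and $g\in\G^n$, the \emph{open loop} is
\[
\Phi_{\beta,g}=S_{\beta_n,g_n}\circ\dots\circ S_{\beta_1,g_1}.
\]
It commutes with translations. A \emph{profile} is a unit wave $u$ with $a(u)=0$ such that $\Phi_{\beta,g}u=u^\theta$ as marked waves. We call $\theta\in(0,n\pi)$ its \emph{lag}.

\begin{proposition}\label{profile}
For each $\beta\in[0,\infty)^n$ and $g\in\G^n$ there is exactly one profile. Denote its lag by $\theta(\beta,g)$. Then:
\begin{itemize}
\item[\emph{(i)}] the profile and its images under the successive stages are log-concave;
\item[\emph{(ii)}] the profile and its lag depend continuously on $(\beta,g)$;
\item[\emph{(iii)}] $\theta(\beta,g)$ is strictly decreasing in each $\beta_i$;
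\item[\emph{(iv)}] $\theta(0,g)=n\pi/2$, and $\theta(\beta,g)\to0$ as $\min_i\beta_i\to\infty$.
\end{itemize}
\end{proposition}

We postpone the proof in order to introduce the order and establish three comparison lemmas. Put $W(u,v)=u\dot v-\dot uv$.

\begin{definition}
{\rm For waves $u$ and $v$, we write $u\preceq v$ if $a(u)\le a(v)$ and $W(u,v)\ge0$ on $J(u)\cap J(v)$. We write $u\prec v$ if both inequalities are strict.}
\end{definition}

The second condition says that $v/u$ is nondecreasing on $J(u)\cap J(v)$, and it is void if $a(v)\ge a(u)+\pi$. When $u\prec v\prec u^\pi$, the plane spanned by $u$ and $v$ lies in the cone of antiperiodic functions with at most one sign change per half-period. We use the following three facts.
\begin{itemize}
\item[(O1)] If $u\preceq v\preceq w$ then $u\preceq w$, and if also $v\prec w$ then $u\prec w$. Indeed, $J(u)\cap J(w)\subset J(v)$.
\item[(O2)] A wave $u$ is log-concave if and only if $u\preceq u^s$ for all $s\ge0$.
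\item[(O3)] If $u,v\in C^1(\R)$ are waves with simple zeros and $u\prec v$, then $u\preceq v^s$ for all small $|s|$.
\end{itemize}
To see (O3), suppose first that $a(v)<a(u)+\pi$. Then $W(u,v)>0$ also at both endpoints of $J(u)\cap J(v)$, and continuity applies. Otherwise $J(u)\cap J(v^s)$ is empty, or is a short interval on which $u$ decreases and $v^s$ increases.

\begin{lemma}\label{nonlinear}
If $u\preceq v$ are unit waves and $g\in\G$, then $g\circ u\preceq g\circ v$.
\end{lemma}
\begin{proof}
Let $e>0$ be the elasticity of $g$. Fix $t\in J(u)\cap J(v)$ and put $p=\dot u(t)/u(t)$ and $q=\dot v(t)/v(t)$, so that $p\le q$. We must show that
\begin{equation}\label{elast}
e(u(t))\,p\le e(v(t))\,q .
\end{equation}
This is clear if $p\le0\le q$.

If $p>0$, then $u(t_*)=1$ at some $t_*\in(t,a(u)+\pi)$. This point lies in $J(u)\cap J(v)$, so $v(t)/u(t)\le v(t_*)\le1$. Hence $e(v(t))\ge e(u(t))$, which gives \eqref{elast}.

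If $q<0$, then $v(t_*)=1$ at some $t_*\in(a(v),t)$. Thus $v(t)/u(t)\ge1/u(t_*)\ge1$. Hence $e(v(t))\le e(u(t))$, and \eqref{elast} follows because $p\le q<0$.
\end{proof}

\begin{lemma}\label{linear}
Let $u\preceq v$ be waves, $x=K_\beta u$ and $y=K_\beta v$. Then $x\preceq y$. Moreover:
\begin{itemize}
\item[\emph{(i)}] if $a(u)=a(v)$ and $u,v$ are not proportional, then $a(x)<a(y)$;
\item[\emph{(ii)}] if $a(u)<a(v)$, then $x\prec y$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $W(x,y)=xv-uy$ is $\pi$-periodic. Let $u_+$ and $v_+$ be the restrictions of $u$ to $J(u)$ and of $v$ to $J(v)$, extended by zero. For $t\in J(u)\cap J(v)$, formula \eqref{kernel} gives
\[
W(x,y)(t)=\int_\R k(t,s)\,\bigl[u_+(s)v(t)-u(t)v_+(s)\bigr]\,ds .
\]
Since $u\preceq v$, the bracket is nonnegative for $s<t$ and nonpositive for $s>t$. The kernel has the same signs. Therefore
\begin{equation}\label{Wpos}
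W(x,y)\ge0\quad\text{on }J(u)\cap J(v),
\end{equation}
with strict inequality unless $u_+$ and $v_+$ are proportional. In particular the inequality is strict in cases (i) and (ii).

We first compare the marks. If $a(x)\le a(v)$, then $a(x)<a(y)$. Otherwise $a(x)\in J(u)\cap J(v)$, and at this point $W(x,y)=-uy$. So $y(a(x))\le0$, which means $a(x)\le a(y)$. Again the inequality is strict in cases (i) and (ii).

Now let $t\in J(x)\cap J(y)$, so that $a(v)<t<a(u)+2\pi$. If $t<a(u)+\pi$, then \eqref{Wpos} applies at $t$. If $t>a(v)+\pi$, it applies at $t-\pi$. In the remaining case $u(t)\le0\le v(t)$, so $W(x,y)(t)\ge0$. Equality here requires $u(t)=v(t)=0$, that is, $t=a(u)+\pi=a(v)+\pi$, and this is impossible in case (ii).
\end{proof}

By (O2) and these two lemmas, each $K_\beta$ preserves log-concavity of waves, and each $g\in\G$ preserves log-concavity of unit waves.

\begin{lemma}\label{rates}
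Let $u$ be a log-concave wave and $0\le\beta<\gamma$. Then $K_\gamma u\preceq K_\beta u$ and $a(K_\gamma u)<a(K_\beta u)$.
\end{lemma}
\begin{proof}
Assume $a(u)=0$. By \eqref{kernel}, $a(K_\beta u)$ is the zero in $(0,\pi)$ of
\[
t\mapsto\int_0^te^{\beta s}u(s)\,ds-\int_t^\pi e^{\beta(s-\pi)}u(s)\,ds .
\]
This expression increases strictly in both $t$ and $\beta$, which proves the inequality for the marks.

The wave $z=K_\beta K_\gamma u$ is $C^2$ and log-concave, so $\dot z^2-z\ddot z\ge0$ on $\R$. As the two operators commute, $K_\gamma u=\dot z+\beta z$ and $K_\beta u=\dot z+\gamma z$. Consequently
\[
W(K_\gamma u,K_\beta u)=(\gamma-\beta)(\dot z^2-z\ddot z)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
\emph{Existence.} Put $\kappa=\sqrt2/(\pi\sqrt{1+\max_i\beta_i^2})$. Let $u$ be as in Lemma \ref{stage}, with $\max u=1$ and $\norm{u}_1\ge\kappa$. Then $u\ge\kappa/(2\pi)$ on a subset of $J$ of measure at least $\kappa/2$. By \eqref{norms},
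\[
\norm{K_{\beta_i}(g_i\circ u)}_\infty\ge\frac{\kappa^2}{2\pi}\,g_i\Bigl(\frac{\kappa}{2\pi}\Bigr)=:\delta_i>0 .
\]
Hence $w=S_{\beta_i,g_i}u$ is a unit wave and, again by \eqref{norms},
\begin{equation}\label{compact}
\norm{w}_1\ge\kappa,\qquad \norm{\dot w}_\infty\le\beta_i+1/\delta_i .
\end{equation}
The wave $w$ depends continuously, in $C^1$, on $(u,\beta_i,g_i)$. Its mark is a simple zero, so it varies continuously too.

Consider the nonempty closed convex set
\[
C=\{u\in C[0,\pi]:\ 0\le u\le1,\ u(0)=u(\pi)=0,\ \norm{u}_1\ge\kappa\}.
\]
For $u\in C$, the function
\[
u^\sharp(t)=\min\Bigl\{\max_{[0,t]}u,\ \max_{[t,\pi]}u\Bigr\}\Big/\max u
\]
belongs to $C$, is unimodal and has maximum $1$. Extend it antiperiodically and apply $\Phi_{\beta,g}$. Translate the result so that its mark is $0$, and call its restriction to $[0,\pi]$ $\Psi u$. By \eqref{compact}, the continuous map $\Psi:C\to C$ has relatively compact image. Schauder's theorem gives a fixed point $u$. It is a unit wave because it lies in the image of $\Psi$. Thus $u^\sharp=u$, and $u$ is a profile.

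\emph{Uniqueness and \emph{(i)}.} Let $u$ and $v$ be profiles, with lags $\theta$ and $\vartheta$. The set
\[
\Sigma=\{s\in\R:\ u\preceq v^r\text{ for all }r\ge s\}
\]
is closed, and $[\pi,\infty)\subset\Sigma\subset[0,\infty)$. Let $s_*=\min\Sigma$. Applying the open loop twice and using Lemmas \ref{nonlinear} and \ref{linear}, we obtain
\begin{equation}\label{slide}
u^{2\theta}\preceq v^{r+2\vartheta}\quad\text{for all }r\ge s_* .
\end{equation}
Suppose that $s_*>0$ or $u\ne v$. We claim that
\begin{equation}\label{strict}
u^{2\theta}\prec v^{s_*+2\vartheta}.
\end{equation}
If $s_*=0$ and $u\ne v$, then $g_1\circ u$ and $g_1\circ v$ are distinct unit waves with the same mark, so they are not proportional. Thus in both cases the images of $u$ and $v^{s_*}$ under the first stage have distinct marks. By Lemma \ref{linear}(ii), the order is strict after every later stage, which proves the claim.

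By \eqref{slide}, \eqref{strict} and (O3), the number $s_*+2(\vartheta-\theta)-\varepsilon$ lies in $\Sigma$ for some $\varepsilon>0$. Hence $\vartheta>\theta$. If $u\ne v$, exchanging their roles also gives $\theta>\vartheta$. So the profile is unique. Taking $u=v$, we conclude that $s_*=0$. By (O2) the profile is log-concave, and so are its successive images.

\emph{Proof of \emph{(ii)}.} Along a convergent sequence of parameters, the bounds \eqref{compact} can be taken uniform. The profiles are then equicontinuous, and each limit point is a fixed point of the limiting map $\Psi$. By uniqueness the profiles converge, and so do their lags.

\emph{Proof of \emph{(iii)}.} Let $\beta\le\gamma$ componentwise, with $\beta\ne\gamma$. Let $u$ be the profile for $\gamma$, with lag $\theta$, and $v$ the profile for $\beta$, with lag $\vartheta$. Define $s_*$ as before. If $\tilde u\preceq\tilde v$ are unit waves and $\tilde u$ is log-concave, then Lemmas \ref{nonlinear}--\ref{rates} give
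\[
S_{\gamma_i,g_i}\tilde u\preceq S_{\beta_i,g_i}\tilde u\preceq S_{\beta_i,g_i}\tilde v .
\]
By (i) and (O1), we obtain \eqref{slide} again. The marks are distinct after a stage with $\beta_i<\gamma_i$, and the order is strict after every later stage. So \eqref{strict} holds too, and $\vartheta>\theta$ as before.

\emph{Proof of \emph{(iv)}.} Put $Ru(t)=u(\pi-t)$, with mark $-a(u)$. Then $K_0Ru=(RK_0u)^\pi$ as marked waves. So if $u$ is the profile for $\beta=0$, with lag $\theta$, then $Ru$ is a profile with lag $n\pi-\theta$. By uniqueness, $\theta=n\pi/2$.

For general $\beta$, let $u$ be the profile and let $w=\sin$, with mark $0$. Since $u\preceq w^\pi$, we have
\[
j\,\theta(\beta,g)\le\pi+a(\Phi_{\beta,g}^jw)\qquad(j\ge1).
\]
Fix $j$ and let $\min_i\beta_i\to\infty$. The operators $\beta_iK_{\beta_i}$ are uniformly bounded and converge strongly to the identity on continuous antiperiodic functions. So each of the $nj$ successive images of $w$ converges uniformly to an antiperiodic function that is positive on $(0,\pi)$. Its mark therefore approaches $2\pi\mathbb Z$. Each stage advances the mark by less than $\pi$, so by induction all these marks tend to $0$. Hence $\limsup\theta(\beta,g)\le\pi/j$, and $j$ is arbitrary.
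\end{proof}

\section{Uniqueness}
We now return to \eqref{sys} and assume that every $f_i$ satisfies (H). Indices are taken modulo $n$, so that $x_0=x_n$.

Call a periodic solution \emph{regular} if $x_n$ has finitely many zeros per period. This restriction matters only for responses that are not Lipschitz at $0$; see Lemma \ref{regular}. The \emph{amplitudes} of a periodic solution are $A_i=\max x_i$.

To define the \emph{order} of a regular solution, we follow one zero around the loop. Let $t_0$ be a zero of $x_n$, and let $t_i$ be the first zero of $x_i$ after $t_{i-1}+\tau_i$. The order $N$ is the number of zeros of $x_n$ in $(t_0,t_n]$. Proposition \ref{shape} will show that it does not depend on $t_0$. The case $N=1$ is that of slow oscillation. We call a positive integer $N$ \emph{admissible} if it is odd and either $\tau>0$ or $N<n/2$.

\begin{theorem}\label{main}
Fix the rates $b_i$, the delays $\tau_i$ and responses $f_i$ satisfying \emph{(H)}.
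\begin{itemize}
\item[\emph{(i)}] Every regular periodic solution of \eqref{sys} has admissible order, and each $|x_i|$ is log-concave between consecutive zeros.
\item[\emph{(ii)}] For every admissible $N$ and every $A\in(0,\infty)^n$, there is exactly one vector of gains $\mu\in(0,\infty)^n$ for which \eqref{sys} has a regular periodic solution of order $N$ with amplitudes $A$. This solution is unique up to a translation of time.
\end{itemize}
\end{theorem}

To apply Proposition \ref{profile}, we must know that regular solutions are waves. This is Proposition \ref{shape} below. For smooth responses, facts of this kind belong to the theory of \cite{MPSm,MPSe}. We prove them directly because our responses may have zero or infinite slope at the origin. Two lemmas come first.

\begin{lemma}\label{regular}
A nonzero periodic solution is regular if all $f_i$ are locally Lipschitz, or if $\tau=0$ and its orbit avoids the origin.
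\end{lemma}
\begin{proof}
Suppose the zeros of $x_i$ accumulate at $t$. Rolle's theorem, applied to $e^{b_it}x_i$, shows that the zeros of $x_{i-1}$ accumulate at $t-\tau_i$. So if the solution is not regular, there are times $s_j$, $j\ge0$, with $s_{j+1}=s_j-\tau_{n-j}$ and $x_{n-j}(s_j)=0$. For $\tau=0$, this means that the orbit meets the origin.

In the Lipschitz case, the functions $y_j(t)=x_{n-j}(s_j+t)$ are uniformly bounded, vanish at $0$ and satisfy $|\dot y_j|\le L(|y_j|+|y_{j+1}|)$ for some $L$. Gronwall's inequality for $\sup_j|y_j|$ gives $x\equiv0$.
\end{proof}

\begin{lemma}\label{simple}
Let $d$ be the difference of two $T$-periodic solutions of \eqref{sys}. Suppose that $d_n\not\equiv0$, that $d_n$ has a zero, and that it changes sign finitely often per period. Then all zeros of each $d_i$ are simple.
\end{lemma}
\begin{proof}
For a continuous function $\varphi$ on $\R/T\mathbb Z$, let $V(\varphi)$ be its number of sign changes and $\nu(\varphi)\ge V(\varphi)$ the number of components of $\{\varphi\ne0\}$. The function $h_i=\dot d_i+b_id_i$ has the sign of $d_{i-1}(\cdot-\tau_i)$ for $i\ge2$, and the opposite sign for $i=1$.

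Suppose $d_i\not\equiv0$ has a zero. Then $e^{b_it}d_i$ vanishes at both ends of each component of $\{d_i\ne0\}$. In each component we can therefore select a point where $h_i$ has the sign of $d_i$, and a later point where it has the opposite sign. Thus $V(d_{i-1})\ge\nu(d_i)\ge1$, and the argument can be repeated for $d_{i-1}$. Starting from $i=n$, we obtain
\[
V(d_n)\ge\nu(d_1)\ge V(d_1)\ge\nu(d_2)\ge\dots\ge\nu(d_n)\ge V(d_n).
\]
All these numbers are therefore equal to one finite number $\nu$.

It follows that the signs of $d_i$ alternate from one component to the next. The $2\nu$ selected points then form $\nu$ consecutive pairs, each consisting of the later point of one component and the earlier point of the next. The sign of $h_i$ is constant on each pair and alternates between pairs. Since $\nu(h_i)=\nu$, each pair lies in a single component of $\{h_i\ne0\}$. Every zero of $d_i$ lies between the two points of a pair, so $\dot d_i=h_i\ne0$ there.
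\end{proof}

\begin{proposition}\label{shape}
Let $x$ be a regular periodic solution of minimal period $T$. Then $x(t+T/2)=-x(t)$. Moreover, $x_n$ has exactly two zeros per period, both simple, and $|x_n|$ is unimodal between them.
\end{proposition}
\begin{proof}
Since $b_i>0$, a bounded solution on $\R$ is determined by $p=x_n$. In particular $T$ is the minimal period of $p$. If $p\ge0$, then successively $x_1\le0,\dots,x_n\le0$, so $p\equiv0$. The same holds if $p\le0$. Thus $p$ changes sign. Comparing $x$ with the zero solution in Lemma \ref{simple}, we find that $p$ has $2m\ge2$ zeros per period, all simple. The closed plane curve $\Gamma=(p,\dot p)$ therefore avoids the origin and winds $m$ times around it.

The functions $\pm x(\cdot+s)$ are solutions, since the $f_i$ are odd. Let $I_\pm$ be the set of $s\in\R$ for which $p\pm p(\cdot+s)$ has exactly $2m$ zeros per period, all simple. These sets are open. If $s\in\partial I_\pm$, then $p\pm p(\cdot+s)$ has a zero and at most $2m$ sign changes. If it did not vanish identically, its zeros would be simple by Lemma \ref{simple}. Their number would then be locally constant in $s$, and $s$ would lie in $I_\pm$. Hence
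\begin{equation}\label{boundary}
p\pm p(\cdot+s)\equiv0\quad\text{for every }s\in\partial I_\pm .
\end{equation}

The curves $\Gamma$ and $-\Gamma$ intersect. Otherwise the winding number of $\Gamma$ would be constant along $-\Gamma$. But it would be nonzero at a point of $-\Gamma$ nearest to the origin, and zero at a farthest one. An intersection gives a multiple zero of some $p+p(\cdot+s)$, so $I_+\ne\R$. Since $0\in I_+$, the set $I_+$ has a boundary point $s$. By \eqref{boundary}, $2s$ is a period and $s$ is not. Thus $p(\cdot+T/2)=-p$, and the same identity holds for $x$.

Now $T/2\in I_-$, and by \eqref{boundary} every boundary point of $I_-$ is a period. So $(0,T)\subset I_-$. In particular $\Gamma$ is a simple closed curve, whence $m=1$. Finally, $(p(\cdot+s)-p)/s$ changes sign twice per period for small $s>0$. Its limit $\dot p$ changes sign at most twice, which gives unimodality.
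\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be a regular periodic solution with minimal period $T$ and amplitudes $A_i$. Translate time so that $x_n(0)=0<\dot x_n(0)$. Put
\[
\omega=\frac{2\pi}{T},\qquad\beta_i=\frac{b_i}{\omega},\qquad g_i(s)=\frac{f_i(A_{i-1}s)}{f_i(A_{i-1})},
\]
and define
\begin{equation}\label{rescale}
u_0(t)=\frac{x_n(t/\omega)}{A_n},\qquad
u_i(t)=-\frac{x_i(t/\omega+\tau_1+\dots+\tau_i)}{A_i}\quad(1\le i\le n).
\end{equation}
By Proposition \ref{shape}, $u_0$ is a unit wave with mark $0$, and every $u_i$ is antiperiodic with maximum $1$. System \eqref{sys} becomes
\[
\dot u_i+\beta_iu_i=\frac{\mu_if_i(A_{i-1})}{\omega A_i}\,g_i\circ u_{i-1}\quad(1\le i\le n),\qquad u_n(t)=-u_0(t+\omega\tau).
\]
The differential equations say exactly that $u_i=S_{\beta_i,g_i}u_{i-1}$ and that
\begin{equation}\label{gain}
\mu_i=\frac{\omega A_i}{m_i\,f_i(A_{i-1})},\qquad\text{where } m_i=\norm{K_{\beta_i}(g_i\circ u_{i-1})}_\infty .
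\end{equation}
The mark $a(u_n)>0$ is a zero at which $u_n$ increases. The closing condition therefore says exactly that $a(u_n)+\omega\tau=N\pi$ for an odd positive integer $N$ and that $u_n=u_0^{a(u_n)}$. Each $a(u_i)$ is the first zero of $u_i$ after $a(u_{i-1})$. So in the definition of the order, $t_0=0$ gives $t_n=NT/2$, and $N$ is the order of $x$. Thus $u_0$ is the profile for $(b/\omega,g)$, and
\begin{equation}\label{phase}
\theta(b/\omega,g)+\omega\tau=N\pi .
\end{equation}

The functions $g_i$ depend only on $A$. By Proposition \ref{profile}, the left side of \eqref{phase} is continuous and strictly increasing in $\omega\in(0,\infty)$. It tends to $0$ as $\omega\to0$. As $\omega\to\infty$, it tends to $n\pi/2$ if $\tau=0$ and to $\infty$ if $\tau>0$. Hence, for odd $N$, equation \eqref{phase} has a solution if and only if $N$ is admissible, and the solution is unique. Together with Proposition \ref{profile}(i), this proves (i).

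It also shows that $A$ and $N$ determine $\omega$, then the waves $u_i$, and finally the gains by \eqref{gain} and the solution by \eqref{rescale}. Conversely, for any $A$ and any admissible $N$, these same formulas define gains and a regular periodic solution with amplitudes $A$ and order $N$. This proves (ii).
\end{proof}

For power laws the map from amplitudes to gains can be inverted, and we obtain the exact count.

\begin{theorem}\label{power}
Let $f_i(s)=|s|^{\alpha_i}\operatorname{sgn}s$, where $\alpha_i>0$ and $\alpha_1\cdots\alpha_n\ne1$. For all $b_i>0$, $\mu_i>0$ and $\tau_i\ge0$, the following hold.
\begin{itemize}
\item[\emph{(i)}] System \eqref{sys} has exactly one regular periodic orbit of each admissible order, and no other regular periodic orbit.
\item[\emph{(ii)}] If $\tau=0$, there are exactly $\lfloor(n+1)/4\rfloor$ periodic orbits in $\R^n\setminus\{0\}$.
\item[\emph{(iii)}] The period of the orbit of order $N$ does not depend on the gains. It is strictly decreasing in $N$ and in each $b_i$, and strictly increasing in $\tau$.
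\end{itemize}
\end{theorem}
\begin{proof}
Here $g_i=f_i$ on $[-1,1]$, whatever the amplitudes are. So for each admissible $N$, the frequency $\omega$ and the numbers $m_i$ do not depend on $A$. Equations \eqref{gain} become
\[
\log A_i-\alpha_i\log A_{i-1}=\log(\mu_im_i/\omega),\qquad1\le i\le n .
\]
This cyclic linear system has determinant $1-\alpha_1\cdots\alpha_n\ne0$. Each vector of gains therefore corresponds to exactly one vector of amplitudes, and (i) follows from Theorem \ref{main}.

Let $\tau=0$. A regular orbit avoids the origin because the zeros of $x_n$ are simple, and Lemma \ref{regular} gives the converse. There are $\lfloor(n+1)/4\rfloor$ odd positive integers below $n/2$, which proves (ii). Statement (iii) follows from \eqref{phase} and Proposition \ref{profile}(iii).
\end{proof}

We end with loops that contain a single sigmoid. Let $f_i(s)=s$ and $\mu_i=1$ for $i\ge2$, and regard $\mu=\mu_1$ as a parameter. Suppose $f_1'(0)=1$. The linearization at the origin then has the characteristic roots $\pm i\omega_N$ at the \emph{Hopf point} $\mu=\mu_N^0$, where $N$ is admissible and
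\[
\sum_{i=1}^n\arctan\frac{\omega_N}{b_i}+\omega_N\tau=N\pi,\qquad
\mu_N^0=\prod_{i=1}^n\sqrt{\omega_N^2+b_i^2}.
\]

\begin{corollary}\label{branch}
In this setting, let $f=f_1\in C^1(\R)$ be bounded and satisfy \emph{(H)}, with $f'(0)=1$. For each admissible $N$ and each $A>0$, there is exactly one gain $\mu=M_N(A)$ with a periodic orbit of order $N$ satisfying $\max x_n=A$, and this orbit is unique. Every nonconstant periodic solution arises in this way. The gain, the period and the orbit depend continuously on $A$, and
\[
\lim_{A\to0}M_N(A)=\mu_N^0,\qquad\lim_{A\to\infty}M_N(A)=\infty .
\]
\end{corollary}
\begin{proof}
All nonconstant periodic solutions are regular by Lemma \ref{regular}. Only $g_1$ depends on the amplitudes, and only through $A=A_n$. Equations \eqref{gain} for $i\ge2$ determine $A_{n-1},\dots,A_1$. The product of all $n$ equations gives
\[
M_N(A)=\frac{A}{f(A)}\,\frac{\omega^n}{m_1\cdots m_n}.
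\]
Existence and uniqueness thus follow from Theorem \ref{main}. Continuity follows from Proposition \ref{profile}(ii) and the strict monotonicity of the left side of \eqref{phase}.

As $A\to0$, the function $g_1$ tends uniformly to the identity. When every $g_i$ is the identity, the profile is $\sin t$, its lag is $\sum_i\arctan(\omega/b_i)$, and $m_i=\omega/\sqrt{\omega^2+b_i^2}$. Hence $M_N(A)\to\mu_N^0$. Finally, evaluating the $i$th equation of \eqref{sys} at a maximum of $x_i$, for each $i$, gives $b_1\cdots b_nA\le M_N(A)\sup f$. So $M_N(A)\to\infty$ as $A\to\infty$.
\end{proof}

\end{document}
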